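\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{{\bf Doubly connected V-states with every rotational symmetry near every annulus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thBT}{Analytic Continuation Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\maketitle

\begin{abstract}
We show that every annulus is a limit of doubly connected V-states of strict $m$-fold symmetry, for every $m\ge1$, and we find all the limiting angular velocities. The new V-states arise by secondary bifurcation from patches carrying many short steep waves. We also construct doubly connected V-states with no symmetry at all. We do not know whether V-states without an axis of symmetry exist near every annulus.
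\end{abstract}

\section{Introduction}

The vorticity of a planar ideal incompressible flow satisfies
$$
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\triangle^{-1}\omega .
$$
By Yudovich's theorem, the characteristic function $\chi_D$ of a bounded domain evolves into the characteristic function of a domain $D_t$. One calls $D$ a V-state with angular velocity $\Omega$ when $D_t=e^{i\Omega t}D$. We say that $D$ is \emph{strictly $m$-fold} if the group of rotations preserving it has order exactly $m$.

Discs and Kirchhoff's ellipses are V-states. Simply connected $m$-fold examples were computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{B}; see also \cite{HMV}. Their global continuation is studied in \cite{HMW}, and bifurcation from ellipses in \cite{CCG,HM2}.

This paper concerns doubly connected V-states $D=D_1\setminus\overline{D_2}$, where $D_2\Subset D_1$ are Jordan domains of class $C^1$. The annulus $A_b=\{b<|z|<1\}$ is a V-state for every $\Omega$. Its dispersion relation at frequency $m$ is
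$$
\Delta_m(\Omega,b):=(2m\Omega-1)\bigl(m(1-b^2)-2m\Omega-1\bigr)-b^{2m}=0 .
$$
De la Hoz, Hmidi, Mateu and Verdera \cite[Theorem B]{HHMV} proved that if
\begin{equation}\label{old}
1+b^m-\frac{1-b^2}{2}\,m<0,
\end{equation}
then a curve of $m$-fold V-states bifurcates from $A_b$ at each of the two roots of $\Delta_m$. Condition \eqref{old} means that $m\ge3$ and $b<b_m$, where $b_3=\frac12<b_4<\cdots$ are the zeros of its left hand side. For $b>b_m$ the roots are not real.

Hmidi and Mateu \cite{HM} obtained $2$-fold V-states at the double root $(1-b^2)/4$ of $\Delta_2$ when $b\notin\{b_4,b_6,\dots\}$. They also showed that for $m\ge3$, with $b=b_m$ kept fixed, no $m$-fold V-state bifurcates at the double root of $\Delta_m$. Wang, Xu and Zhou \cite{WXZ} treated $m=2$ for $b=b_4,b_6,b_8$, and Hmidi and Renault \cite{HR} proved that the two curves form a loop when $b$ is slightly below $b_m$. V-states with many holes are constructed in \cite{XZ}.

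To the best of our knowledge, no strictly $m$-fold doubly connected V-state was known near $A_b$ when $m\ge3$ and $b>b_m$, or when $m=1$. Our main result says that condition \eqref{old} can be dropped altogether.

\begin{thA}
For every $0<b<1$ and every $m\ge1$, the annulus $A_b$ is a limit of strictly $m$-fold doubly connected V-states with smooth boundary.
\end{thA}

Convergence to $A_b$ has the following meaning. With $\rho_1=1$ and $\rho_2=b$, for each $\delta>0$ one eventually has $\{|z|<\rho_j-\delta\}\subset D_j\subset\{|z|<\rho_j+\delta\}$.

The V-states of Theorem A are not seen by linearizing at the annulus. One of their boundary components carries $N=pm$ waves of height and length of order $1/N$, where $p$ is a large prime. In particular they do not converge to $A_b$ in $C^1$. As $N\to\infty$ the problem turns into that of periodic waves on a vorticity front. We follow a global curve of such waves, along which the Morse index per wavelength is continuous and unbounded. We then transplant to the annulus a nondegenerate arc on which this quantity varies. The resulting change of Morse index breaks the $N$-fold symmetry.

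The idea of deducing subharmonic bifurcation from analytic continuation and growth of the Morse index is due to Buffoni, Dancer and Toland \cite{BDT}, who used it for Stokes waves. Global curves of periodic fronts in a channel were constructed in \cite{DMSW}. We also use Thomas's argument against flat bands \cite{T}, and the method of Grigor'yan, Netrusov and Yau \cite{GNY} for counting negative eigenvalues.

Here is the precise statement. Let $\Sigma_m(b)$ be the set of all real limits of angular velocities of strictly $m$-fold doubly connected V-states converging to $A_b$. The areas of $D_1$ and $D_2$ are not prescribed in this definition.

\begin{thB}
Let $0<b<1$ and $m\ge1$.
\begin{enumerate}
\item[(i)] Let $\Omega_*=0$ or $\Omega_*=(1-b^2)/2$. For every sufficiently large prime $p$ there is a curve of strictly $m$-fold doubly connected V-states with $C^\infty$ boundary, issuing from a strictly $pm$-fold V-state, along which
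$$
|D_j|=\pi\rho_j^2,\qquad \max_{z\in\partial D_j}\bigl||z|-\rho_j\bigr|+|\Omega-\Omega_*|\le \frac{C(b)}{pm},\qquad j=1,2 .
$$
\item[(ii)] One has
$$
\Sigma_m(b)=\Bigl\{0,\frac{1-b^2}{2}\Bigr\}\cup\bigl\{\Omega\in\R:\Delta_m(\Omega,b)=0\bigr\},
$$
except when $m=1$ and $b\in\{b_3,b_5,b_7,\dots\}$. In that case $\Sigma_1(b)=\{0,\frac{1-b^2}{4},\frac{1-b^2}{2}\}$.
\end{enumerate}
\end{thB}

The V-states in \cite{HHMV,HM,HR,WXZ} all have an axis of symmetry. This restriction can be removed too, at least when the hole is small.

\begin{thC}
There exist doubly connected V-states with $C^\infty$ boundary that are preserved by no isometry of the plane other than the identity. There exist others whose only symmetries are $z\mapsto\pm z$.
\end{thC}

\section{The equation of a V-state and its linearization}

Set
$$
\psi_D(z)=\frac1{2\pi}\int_D\log|z-\zeta|\,dA(\zeta),\qquad \Psi=\psi_D-\frac\Omega2|z|^2 .
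$$
A bounded $C^1$ domain is a V-state if and only if $\Psi$ is constant on each component of $\partial D$ \cite[Section 2]{HHMV}. The field $\nabla\Psi$ is log-Lipschitz. A boundary component which is a regular level curve of $\Psi$ is therefore of class $C^{1+\alpha}$, and then of class $C^\infty$ by the Schauder estimates for potentials.

By antisymmetry, $\int_D\nabla\psi_D=0$ and $\int_D\partial_\theta\psi_D=0$. The first identity shows that a V-state with $\Omega\ne0$ has its center of mass at the origin, so all its symmetries fix the origin. The second gives
\begin{equation}\label{torque}
\int_{\partial D}\Psi\,d|z|^2=0\qquad\text{for every bounded $C^1$ domain $D$.}
\end{equation}

We shall work in the plane and also in the cylinder $\mathcal C=\C/2\pi\Z$. With $z=x+iy$, the Green function of $\mathcal C$ is
$$
G(z)=-\frac1{2\pi}\log\Bigl|2\sin\frac z2\Bigr|=-\frac{|y|}{4\pi}+\frac1{4\pi}\sum_{n\ne0}\frac{e^{inx-|n||y|}}{|n|}.
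$$
A \emph{front} is an injective curve $\gamma:\R\to\C$ with $\gamma(s+2\pi)=\gamma(s)+2\pi$. In the rest of this section there are two cases. Either $\gamma$ is a Jordan curve, $E$ is its interior and $K=-\frac1{2\pi}\log|\cdot|$; or $\gamma$ is a front, $E$ is the region below it and $K=G$. Write $\T=\R/2\pi\Z$, let $\PP$ be the projection onto functions of mean zero, and put
$$
S_\gamma k(s)=\int_0^{2\pi}K(\gamma(s)-\gamma(s'))\,k(s')\,ds' .
$$

Let $\gamma$ be a smooth embedding, $\nu$ a smooth transversal field pointing out of $E$, and $W>0$ a smooth weight. A \emph{chart} is a map $X(s,r)=\gamma(s)+\varrho(s,r)\nu(s)$, where $\varrho(s,0)=0$ and $\varrho$ increases with $r$ in such a way that $W\,dA=ds\,dr$. A small continuous function $h$ defines a curve $\gamma_h(s)=X(s,h(s))$ and a region $E_h$. The weighted area is unchanged exactly when $h$ has mean zero. Charts are always chosen to respect the symmetries of $\gamma$.

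\begin{lemma}\label{C1}
Let $\Phi$ be of class $C^1$ near $\gamma$ and let $\Phi_h=\Phi-K*(W(\chi_{E_h}-\chi_E))$. Then $h\mapsto\Phi_h\circ\gamma_h$ is a $C^1$ map from a ball of $C(\T)$ into $C(\T)$. Its differential is
$$
k\mapsto ak-S_{\gamma_h}k,\qquad a=\partial_rX(s,h(s))\cdot\nabla\Phi_h(\gamma_h(s)).
$$
The map and its differential are jointly continuous in $h\in C(\T)$, $\Phi\in C^1$, the weight and the chart.
\end{lemma}

\begin{proof}
A bounded density supported in a set of small measure has a potential which is small in $C^1$. Hence $\Phi_h\in C^1$ depends continuously on the data, and
$\Phi_{h+k}(\gamma_{h+k})-\Phi_{h+k}(\gamma_h)=ak+o(\|k\|_\infty)$. Moreover,
$$
(\Phi_{h+k}-\Phi_h)(\gamma_h(s))=-\int_0^{2\pi}\!\!\int_0^1K(\gamma_h(s)-\gamma_{h+\tau k}(s'))\,k(s')\,d\tau\,ds'.
$$
The distance from $X(s,r)$ to $X(s',r')$ is at least $C^{-1}\operatorname{dist}(s,s')$. So these kernels are dominated by $C(1+|\log\operatorname{dist}(s,s')|)$, and they are uniformly continuous in the data away from the diagonal. The lemma follows.
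\end{proof}

Suppose that $\Phi_h$ is constant on $\gamma_h$ and $a>0$. Then $ds/a=W|\nabla\Phi_h|^{-1}d\ell$, where $d\ell$ is arc length. Therefore the quadratic form of $a-S_{\gamma_h}$, viewed as a function of the measure $k\,ds$, does not depend on the chart. The same holds with any other kernel in place of $K$.

\begin{lemma}\label{analytic}
On the open set of $C^1$ embeddings, $\gamma\mapsto S_\gamma$ is real analytic with values in the compact operators on $C(\T)$, and also on $L^2(\T)$. The differential of $\gamma\mapsto S_\gamma\gamma'$ is compact from $C^1(\T)$ to $C(\T)$.
\end{lemma}

\begin{proof}
The kernel equals $G(s-s')-\frac1{2\pi}\log|q_\gamma(s,s')|$, where in the two cases
$$
q_\gamma=\frac{\gamma(s)-\gamma(s')}{e^{is}-e^{is'}},\qquad q_\gamma=\frac{\sin\frac12(\gamma(s)-\gamma(s'))}{\sin\frac12(s-s')}.
$$
The map $\gamma\mapsto q_\gamma$ is analytic into the invertible elements of the Banach algebra $C(\T^2)$. This proves the first claim. The differential in the direction $u$ is
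$$
S_\gamma u'+\int_0^{2\pi}\nabla K(\gamma(s)-\gamma(s'))\cdot(u(s)-u(s'))\,\gamma'(s')\,ds' .
$$
The last term is bounded from $C^{1/2}(\T)$ to $C(\T)$, so both terms are compact.
\end{proof}

In the plane one has $\nabla^\perp\psi_E\circ\gamma=S_\gamma\gamma'$. Differentiating in $s$, we deduce that $h\mapsto\PP(\psi_{E_h}\circ\gamma_h)$ is a $C^\infty$ map from a ball of $C^1(\T)$ into $C^1(\T)$.

\section{Conformal mapping}

Let $N$ be large and set $\varepsilon=2/N$, $\sigma_1=1$, $\sigma_2=-1$. The map $\Pi_j(z)=\rho_je^{-iz/N}$ sends the region $E_j$ below a front $\gamma_j$ onto an $N$-fold Jordan domain $D_j$ with the origin removed. Define on $\mathcal C$
$$
U_\varepsilon[E]=-G*g,\qquad g=e^{\varepsilon y}(\chi_E-\chi_{\{y<0\}}).
$$
We call the front \emph{balanced} if $\int_{\mathcal C}g=0$. For $E=E_j$ this means $|D_j|=\pi\rho_j^2$. For a balanced front, $\nabla U_\varepsilon[E]=O(e^{-|y|})$.

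Let both fronts be balanced and put $\Phi_j=\sigma_jN^2\rho_j^{-2}\,\Psi\circ\Pi_j$. Sum the logarithmic kernel over the $N$ sectors, and use $|e^{-iz}-e^{-iz'}|=e^{(y+y')/2}|2\sin\frac{z-z'}2|$. With $l=3-j$, we obtain on any fixed horizontal strip
\begin{equation}\label{Phij}
\Phi_j=P_j(y)+U_\varepsilon[E_j](z)-\frac{\rho_l^2}{\rho_j^2}\,U_\varepsilon[E_l]\Bigl(z+iN\log\frac{\rho_j}{\rho_l}\Bigr)+\const .
\end{equation}
Here $P_j$ is the contribution of the annulus:
\begin{align*}
P_1''&=e^{\varepsilon y}(1-2\Omega-\chi_{\{y>0\}}),& P_1'(0)&=N\Bigl(\frac{1-b^2}2-\Omega\Bigr),\\
P_2''&=e^{\varepsilon y}(2\Omega-\chi_{\{y>0\}}),& P_2'(0)&=N\Omega .
\end{align*}
The third term in \eqref{Phij} has gradient $O(b^N)$.

We consider two regimes, in which $c$ stays bounded:
\begin{equation}\label{regimes}
\Omega=\frac{1-b^2}{2}-\frac cN,\quad j=1,\quad\beta=b^2;\qquad\text{or}\qquad \Omega=\frac cN,\quad j=2,\quad\beta=0 .
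\end{equation}
We call the front $\gamma_j$ \emph{active} and the other one, $\gamma_l$, \emph{passive}. As $N\to\infty$, up to constants and locally in $C^1$, the function $\Phi_l/N$ tends to $\frac{1-b^2}2y$, while $\Phi_j$ tends to
\begin{equation}\label{Phi}
\Phi=cy+\frac\beta2y^2-\frac12y_+^2+U_0[E].
\end{equation}
The first regime also makes sense without a hole. Then $b=\beta=0$ and there is no passive front.

Set $\beta_0=\beta-\frac12$. Integration by parts in \eqref{Phi} gives the velocity field
\begin{equation}\label{V}
V:=\Phi_y-i\Phi_x=c+\beta_0y+\int_0^{2\pi}G(z-\gamma(s))\,\gamma'(s)\,ds .
\end{equation}
A \emph{wave} with speed $c$ and frequency $\kappa>0$ is a $C^1$ embedded front, balanced for $\varepsilon=0$, such that
\begin{equation}\label{wave}
\kappa\gamma'=V(\gamma),\qquad \gamma(-s)=-\overline{\gamma(s)} .
\end{equation}
Thus a wave is a regular level curve of $\Phi$, and in particular it is smooth. In a chart based on it one has $a=\kappa$. The linearized operator is therefore $L=\PP(\kappa-S_\gamma)$, acting on functions of mean zero. The imaginary part of \eqref{wave} says that the odd function $\eta=\Ima\gamma'$ satisfies
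\begin{equation}\label{eta}
S_\gamma\eta=\kappa\eta .
\end{equation}
We call the wave \emph{regular} if $\eta\neq0$ and $\ker L=\R\eta$.

\begin{prop}\label{transplant}
Let $\gamma_*$ be a regular wave with speed $c_*$, and let $\eta_*=\Ima\gamma_*'$. If $I$ is a small enough compact interval centered at $c_*$, the following holds.

The waves near $\gamma_*$ with speed $c\in I$ form a continuous curve $\gamma^c$. For large $N$ there is a continuous curve $D^N(c)$, $c\in I$, of $N$-fold V-states. They are symmetric about the real axis, their fronts are balanced, and their angular velocity is given by \eqref{regimes}. As $N\to\infty$ the active front tends to $\gamma^c$ and the passive one to the real line, in $C^1$ and uniformly in $c$.

The linearized operator at $D^N(c)$ is invertible when compressed to the $2\pi$-periodic pairs of mean zero whose active component is orthogonal to $\eta_*$. The same statements hold without a hole.
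\end{prop}

\begin{proof}
Translate $\gamma_*$ vertically by $O(1/N)$ so that it is balanced for $\varepsilon=2/N$. Take charts of weight $e^{\varepsilon y}$ on this curve and on the real line. We must solve $\PP(\Phi_j\circ\gamma_{h_j})=0$ and $N^{-1}\PP(\Phi_l\circ\gamma_{h_l})=0$, with $h_j$ and $h_l$ of mean zero.

By \eqref{Phij} and Lemma \ref{C1}, this system and its differential extend continuously to $1/N=0$. There it reads $\PP(\Phi\circ\gamma_{h_j})=0$, $\frac{1-b^2}2h_l=0$. At $c=c_*$, $h=0$ its differential is $L\oplus\frac{1-b^2}2\mathrm{Id}$. This is invertible on even pairs, and also on pairs with $h_j\perp\eta_*$.

Now apply the implicit function theorem to even pairs, with $(c,1/N)$ as a continuous parameter. The curves are regular level sets of functions converging in $C^1$, so uniform convergence improves to $C^1$ convergence.
\end{proof}

\section{A global curve of waves}

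We call a wave \emph{monotone} if $\Ima\gamma$ is strictly decreasing on $[0,\pi]$. The goal of this section is the following result, in which $\beta$ is fixed.

\begin{prop}\label{global}
There is a continuous path $t\in(0,\infty)\mapsto(\gamma_t,\kappa_t,c_t)$ of monotone waves with these properties: it tends to the flat front with $\kappa=c=\frac12$ as $t\to0$; $\gamma_t$ is regular outside a discrete set of values of $t$; and $\inf_t\kappa_t=0$.
\end{prop}

\subsection{The Banach spaces}

By \eqref{V}, a vertical translation of a solution of \eqref{wave} only changes $c$. We may therefore replace the balance condition by the requirement that $u(s)=\gamma(s)-s$ have mean zero.

Let $\mathcal X$ be the space of $u\in C^1(\T;\C)$ of mean zero with $u(-s)=-\overline{u(s)}$. Let $\mathcal Y\subset C(\T;\C)$ be the space of their derivatives. Eliminating $c$ from \eqref{wave}, we get
$$
\mathcal F(\kappa,u):=\PP\bigl(\kappa u'-\beta_0\Ima u-S_\gamma\gamma'\bigr)=0 .
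$$
By Lemma \ref{analytic}, $\mathcal F$ is analytic with values in $\mathcal Y$ on the open set where $\kappa>0$ and $\gamma$ is an embedding. Moreover $\partial_u\mathcal F$ is Fredholm of index zero.

For the flat front $S_\gamma$ is the multiplier $S_0e^{ins}=e^{ins}/(2|n|)$, with $S_01=0$. An integration by parts gives
$$
\partial_u\mathcal F(\kappa,0)(u_1+iu_2)=\kappa u_1'-\beta_0u_2+i(\kappa-S_0)u_2' .
$$
At $\kappa=\frac12$ the kernel is spanned by $2\beta_0\sin s+i\cos s$. The derivative of this function has imaginary part $-\sin s$, so it is not in the range. Hence Crandall--Rabinowitz's theorem \cite{CR} applies.

\subsection{Small waves}

Small waves are graphs $y=h(x)$, with $h$ even and of mean zero. Write $\delta h=h(x)-h(x')$. By \eqref{V}, the equation $\Phi_x+\Phi_yh'=0$ is
$$
(c+\beta_0h)h'+\int_0^{2\pi}G(x-x'+i\,\delta h)\,\delta(h')\,dx'=0.
$$
It is analytic in $h\in C^1(\T)$, and Crandall--Rabinowitz's theorem applied to it gives the same local curve. Since $G(x+iy)=G(x)-\frac1{4\pi}\log\bigl(1+\frac{\sinh^2(y/2)}{\sin^2(x/2)}\bigr)$, the equation becomes
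$$
(c-S_0)h'+\beta_0hh'-\frac1{16\pi}\int_0^{2\pi}\frac{(\delta h)^2\,\delta(h')}{\sin^2\frac{x-x'}2}\,dx'=O(\|h\|_{C^1}^5).
$$

Insert $h=\xi\cos x+\xi^2h_2\cos2x+\cdots$ and $c=\frac12+c_2\xi^2+\cdots$. The cubic term contributes $\frac18\xi^3\sin x$. The coefficient of $\xi^2\sin2x$ gives $h_2=-\beta_0$. The coefficient of $\xi^3\sin x$ gives $-c_2-\frac12\beta_0h_2+\frac18=0$. Thus
$$
c_2=\tfrac18+\tfrac12\beta_0^2>0 .
$$
On the front, $\Phi_y=c+\beta_0h-\frac14\xi^2+O(\xi^3)$, and $\kappa$ is the harmonic mean of this function of $x$. Hence $\kappa=\frac12-c_2\xi^2+O(\xi^3)$. In particular $\kappa$ is not constant on the local curve.

These waves are regular for small $\xi\ne0$. Indeed, at $\xi=0$ the kernel of $L$ is spanned by $\cos x$ and $\sin x$. So the odd part of the kernel stays one-dimensional, and a suitably normalized even element $k$ of the kernel would be close to $\cos x$. Differentiating $\PP(\Phi(x+ih))=0$ in $\xi$ gives $L\,\partial_\xi h+c'(\xi)h=0$, with $L$ written in the graph chart. Pairing with $k$ gives $c'(\xi)\int hk=0$, which is false.

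\subsection{Compactness}

\begin{lemma}\label{compact}
For $0<\kappa_0<\kappa_1$, the set of solutions of $\mathcal F=0$ with $\kappa_0\le\kappa\le\kappa_1$ is a compact subset of the domain of $\mathcal F$. For $\kappa$ large the only solution is $u=0$.
\end{lemma}

\begin{proof}
Formula \eqref{V} does not require the front to be balanced. Since $\partial_xG\in L^1(\mathcal C)$ and $|g|\le1$, the function $\Phi_x$ is bounded by an absolute constant. By \eqref{wave}, the front then lies in a strip depending only on $\kappa_0$.

On that strip $V-c$ is uniformly bounded and uniformly log-Lipschitz. Taking the mean in \eqref{wave} gives $|c-\kappa|\le C$, and so $\kappa|\gamma'-1|\le C$. If $\kappa$ is large, $\gamma$ is close to the flat front in $C^1$ and $\|S_\gamma\|<\kappa$. Then \eqref{eta} gives $\eta=0$, whence $u=0$.

Take a sequence of solutions with $\kappa\in[\kappa_0,\kappa_1]$. Along a subsequence the fields $V/\kappa$ converge uniformly to a log-Lipschitz field, and the fronts converge in $C^1$ to one of its trajectories $\gamma$. Trajectories are unique by Osgood's criterion. If $\gamma'$ vanished somewhere, or if $\gamma$ were not injective, $\gamma$ would be constant or periodic. This contradicts $\gamma(s+2\pi)=\gamma(s)+2\pi$.
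\end{proof}

\subsection{Continuation}

We use the following theorem of Dancer, Buffoni and Toland \cite[Theorem 9.1.1]{BT}.

\begin{thBT}
Let $F(\lambda,u)$ be real analytic on an open set containing $\R\times\{0\}$, with $F(\lambda,0)=0$ and $\partial_uF$ Fredholm of index zero. Assume that Crandall--Rabinowitz's hypotheses hold at $(\lambda_0,0)$, that $\lambda$ is not constant on the local curve, and that bounded closed sets of solutions are compact.

Then each half of the local curve extends to a continuous path of solutions defined for $t\ge0$. Near each point the path has an analytic reparametrization, and $\partial_uF$ is invertible except for a discrete set of $t$. Either the path leaves every compact subset of the domain, or it is periodic. If it passes twice through a point where $\partial_uF$ is invertible, then it is periodic and the two times differ by a multiple of the period.
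\end{thBT}

\begin{proof}[Proof of Proposition \ref{global}]
Apply the theorem to $\mathcal F$, with $\lambda=\log\kappa$, and to the half $\xi>0$. Translate each front vertically so that it is balanced.

By symmetry and injectivity, $\gamma((0,\pi))$ lies in the strip $0<x<\pi$. On odd functions $S_\gamma$ acts through the kernel $G(\gamma(s)-\gamma(s'))-G(\gamma(s)+\overline{\gamma(s')})$ on $(0,\pi)^2$. This is the Green function of the strip, so it is positive. By Jentzsch's theorem its largest eigenvalue is simple, with a positive eigenfunction, and no other eigenvalue has a nonnegative eigenfunction.

For small $\xi>0$, \eqref{eta} shows that this largest eigenvalue is $\kappa$, and the wave is monotone. The largest eigenvalue is isolated and depends continuously on $\gamma$. So both properties persist as long as $\eta\ne0$.

Suppose that $\eta$ first vanishes at $\bar t>0$. There $u=0$ and, by continuity, $\kappa=\frac12$. For $t$ slightly below $\bar t$ the wave therefore lies on the half $\xi>0$ of the local curve. It coincides with the wave at a time $t'(t)>0$, where $t'(t)\to0$ as $t\uparrow\bar t$. The numbers $t-t'(t)<\bar t$ tend to $\bar t$, so they cannot all be multiples of a period. This contradicts the theorem.

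Thus all the waves are monotone and the path is not periodic. Lemma \ref{compact} now gives $\inf\kappa_t=0$.

Finally, $L$ is locally an analytic family of Fredholm operators. Hence $\dim\ker L$ is constant outside a discrete set of $t$. This dimension is $1$ for small $t>0$.
\end{proof}

\section{Spectral study}

\subsection{The Floquet operators}

For $0<\alpha<1$ put
$$
G_\alpha(z)=\frac1{4\pi}\sum_{n\in\Z}\frac{e^{inx-|n+\alpha||y|}}{|n+\alpha|}.
$$
Let $S_{\gamma,\alpha}$ be the self-adjoint operator on $L^2(\T;\C)$ with kernel $G_\alpha(\gamma(s)-\gamma(s'))$. For a wave, let $n(\gamma,\alpha)$ be the number of eigenvalues of $S_{\gamma,\alpha}$ larger than $\kappa$, and set
$$
\NN(\gamma)=\int_0^1n(\gamma,\alpha)\,d\alpha .
$$

Write $q=e^{ix-|y|}$. The terms of $G_\alpha$ with $n\ne0,-1$ have a sum bounded by $C(1+|\log|1-q||)$, uniformly in $\alpha$. Each of the other two terms gives a kernel of rank one plus a uniformly bounded kernel. So $S_{\gamma,\alpha}$ is an operator of rank at most two plus an operator of bounded Hilbert--Schmidt norm. It follows that $n(\gamma,\alpha)$ is bounded, uniformly in $\alpha$ and locally uniformly in the wave.

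\begin{lemma}\label{flat}
For each wave, $\kappa-S_{\gamma,\alpha}$ is invertible except for $\alpha$ in a subset of $(0,1)$ with no accumulation point in $(0,1)$. The function $t\mapsto\NN(\gamma_t)$ is continuous.
\end{lemma}

\begin{proof}
Summing geometric series gives
$$
4\pi G_\alpha=e^{-\alpha|y|}\int_0^1\frac{\tau^{\alpha-1}}{1-\tau q}\,d\tau+e^{\alpha|y|}\,\bar q\int_0^1\frac{\tau^{-\alpha}}{1-\tau\bar q}\,d\tau .
$$
This is holomorphic in the strip $0<\Rea\alpha<1$. It is bounded by $C(1+|\log|1-q||)$, where $C$ is locally uniform in $\Rea\alpha$ and independent of $\Ima\alpha$. Hence $S_{\gamma,\alpha}$ is a holomorphic family of Hilbert--Schmidt operators.

Take $\alpha=\frac12+i\rho$ and let $\rho\to\infty$. By the Riemann--Lebesgue lemma, $G_\alpha(z)\to0$ whenever $q\ne1$. Dominated convergence gives $\|S_{\gamma,\alpha}\|\to0$. The analytic Fredholm theorem now proves the first claim.

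Consequently, for each $t_0$ and almost every $\alpha$, the number $n(\gamma_t,\alpha)$ is constant for $t$ near $t_0$. The second claim follows by dominated convergence.
\end{proof}

\subsection{The Morse index of $D^N(c)$}

Let $N=pm$. In the charts of Proposition \ref{transplant}, pairs $h=(h_1,h_2)$ of $2\pi p$-periodic functions of mean zero describe $m$-fold domains $D$ with the prescribed areas. We keep the definition $\Phi_j=\sigma_jN^2\rho_j^{-2}\Psi\circ\Pi_j$. By Lemma \ref{C1}, applied in the plane, the functional
$$
\mathcal E_c(h)=\frac12\int_D\psi_D\,dA-\frac\Omega2\int_D|z|^2\,dA
$$
is of class $C^2$, and
$$
d\mathcal E_c(h)k=N^{-4}\sum_j\rho_j^4\int_0^{2\pi N}(\Phi_j\circ\gamma_{h_j})\,k_j\,ds.
$$

Let $\gamma_j$ be the fronts of $D^N(c)$, and put $Z_j=\Pi_j\circ\gamma_j$ and $F_j=\sigma_j\rho_j^2k_j$. The Hessian at $D^N(c)$ is $N^{-4}$ times
\begin{equation}\label{hess}
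\sum_j\int a_jF_j^2\,ds+\frac1{2\pi}\sum_{j,l}\iint\log|Z_j(s)-Z_l(s')|\,F_j(s)F_l(s')\,ds\,ds',
\end{equation}
with integrals over $(0,2\pi N)$. As $N\to\infty$ the active coefficient $a_j$ converges uniformly to the positive coefficient of $\gamma^c$. The passive one is asymptotic to $N(1-b^2)/2$. Let $i_p(c)$ and $n_p(c)$ be the index and the nullity of \eqref{hess} on $2\pi p$-periodic pairs of mean zero.

\begin{lemma}\label{index}
Fix $m$ and $c\in I$. Then $i_p(c)/p\to\NN(\gamma^c)$ and $n_p(c)/p\to0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Complexify the form and decompose it under the shift by $2\pi$. The sectors consist of the pairs $F_j=e^{i\alpha\Rea\gamma_j}f_j$, where $f_j$ is $2\pi$-periodic and $\alpha\in\{0,\frac1p,\dots,\frac{p-1}p\}$.

Expand the logarithm in Fourier series in the angle, and sum over the $N$ periods. Only the frequencies $N(n+\alpha)$ survive. For $\alpha\ne0$ we obtain the operator
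\begin{equation}\label{Halpha}
(H_\alpha f)_j=a_jf_j-\sum_l\int_0^{2\pi}G_\alpha\Bigl(\gamma_j(s)-\gamma_l(s')+iN\log\frac{\rho_j}{\rho_l}\Bigr)f_l(s')\,ds' .
\end{equation}
For $\alpha=0$ we obtain the same expression with $G$ in place of $G_\alpha$, compressed to pairs of mean zero.

In the off-diagonal blocks the imaginary part of the argument has constant sign. So the terms $n=0,-1$ of $G_\alpha$ have rank one there, and the term $|y|$ of $G$ has rank at most two. Hence the integral operator in \eqref{Halpha} is an operator of rank at most $8$ plus one of bounded Hilbert--Schmidt norm. Since the $a_j$ are bounded below, the index and the nullity of $H_\alpha$ are bounded uniformly in $\alpha$ and $p$.

Now let $\alpha$ range over a compact subset of $(0,1)$ which avoids the exceptional set of Lemma \ref{flat} for $\gamma^c$. The off-diagonal blocks tend to zero, and the passive block is at least $\mathrm{Id}$ for large $p$. The active block tends in norm to the Floquet operator of $\gamma^c$, written in our chart. All this is uniform in $\alpha$. So $H_\alpha$ is invertible, with index $n(\gamma^c,\alpha)$, for large $p$.

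The function $n(\gamma^c,\cdot)$ is bounded, and locally constant outside the exceptional set. Passing to the limit in the Riemann sums proves the lemma.
\end{proof}

\subsection{Growth of the index}

We use \cite[Theorem 1.1]{GNY} in the following form. There is an absolute constant $c_0>0$ such that, for each finite non-atomic measure $\mu$ in the plane and each $k\ge1$, there are $k$ annuli $\{r_i\le|z-z_i|<R_i\}$, each of measure at least $c_0\mu(\C)/k$, whose enlargements $\{r_i/2\le|z-z_i|<2R_i\}$ are disjoint.

\begin{lemma}\label{growth}
Every regular wave satisfies $\NN(\gamma)\ge c_0/(4\kappa)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{transplant} to the wave, and take $m=1$ and $c=c_*$. Let $\mu$ be the sum of the images of the measures $ds/a_j$ under the maps $Z_j$. Then $\mu(\C)\ge N(2\pi/\kappa-o(1))$.

Take $k=\lfloor c_0\mu(\C)/(8\pi)\rfloor$. Piecewise linear radial cutoffs give $k$ functions $\phi_i$, no two of which are nonzero at the same point, with $\int|\nabla\phi_i|^2\le6\pi$ and $\int\phi_i^2\,d\mu\ge8\pi$.

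Let $\phi\ne0$ belong to their span and set $F_j=\phi(Z_j)/a_j$. At the cost of two linear conditions, both $F_j$ have mean zero. The solution $v$ of $-\triangle v=\phi\mu$ vanishing at infinity then has finite energy, and \eqref{hess} equals
$$
\int\phi^2d\mu-\int|\nabla v|^2\le\int\phi^2d\mu-2\int\nabla v\cdot\nabla\phi+\int|\nabla\phi|^2=\int|\nabla\phi|^2-\int\phi^2d\mu<0 .
$$
So the index is at least $k-2$. Divide by $N$ and use Lemma \ref{index}.
\end{proof}

\section{Bifurcation with loss of symmetry}

In this section we prove part (i) of Theorem B, which contains Theorem A. Choose in \eqref{regimes} the regime corresponding to $\Omega_*$.

By Proposition \ref{global} and Lemmas \ref{flat} and \ref{growth}, the function $t\mapsto\NN(\gamma_t)$ is continuous and unbounded. It fails to be locally constant at uncountably many points, since otherwise it would take only countably many values. Choose such a point at which the wave is regular, and call that wave $\gamma_*$. For any small interval $I$ as in Proposition \ref{transplant} there are then $c',c''\in I$ with $\NN(\gamma^{c'})<\NN(\gamma^{c''})$. By Lemma \ref{index}, every large prime $p$ satisfies
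\begin{equation}\label{jump}
i_p(c')+n_p(c')<i_p(c'')-1 .
\end{equation}
We fix such a prime and put $N=pm$.

\subsection{New critical points}

Let $\mathcal Z$ be the space of continuous $2\pi p$-periodic pairs of mean zero whose active component is orthogonal to $\eta_*$. The shift by $2\pi$ defines an action of $\Z_p$ on $\mathcal Z$ which preserves $\mathcal E_c$.

The Hessian \eqref{hess} is a positive multiplication operator plus a compact operator. So there is a finite-dimensional invariant subspace $\mathcal Z_1\subset\mathcal Z$ such that the Hessian is positive definite on its orthogonal complement in $\mathcal Z$, for all $c\in I$. The compressed operator on that complement is injective and Fredholm of index zero, hence invertible.

Lyapunov--Schmidt reduction around $D^N(c)$ now yields invariant $C^2$ functions $e_c$ on a ball of $\mathcal Z_1$, depending continuously on $c$. Their critical points correspond to those of $\mathcal E_c|_{\mathcal Z}$ near $D^N(c)$. The origin is a critical point. Its index is at least $i_p(c)-1$, and its index plus nullity is at most $i_p(c)+n_p(c)$. By Proposition \ref{transplant}, it is nondegenerate within the fixed subspace of $\Z_p$.

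We recall four facts about an isolated critical point of index $i$ and nullity $n$. For the first three see \cite[Chapter 8]{MW}.
\begin{itemize}
\item Its critical groups $C_k$ vanish unless $i\le k\le i+n$.
\item Their Euler characteristic is the local degree of the gradient.
\item They do not change along a $C^1$-continuous family of functions having no other critical point in a fixed ball.
\item If the function is invariant under an orthogonal action of $\Z_p$ fixing the point, the local degree is congruent modulo $p$ to the local degree in the fixed subspace. This is the classical congruence for the degree of equivariant maps.
\end{itemize}

Suppose that the origin were the only critical point of $e_c$ in a fixed ball, for all $c\in I$. Its local degree is congruent to $\pm1$ modulo $p$. So some group $C_k$ is nonzero, with $k$ independent of $c$. Then $i_p(c'')-1\le k\le i_p(c')+n_p(c')$, contradicting \eqref{jump}.

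Therefore there are $c_k\to\bar c\in I$ and critical points $D^{(k)}\ne D^N(c_k)$ of $\mathcal E_{c_k}|_{\mathcal Z}$ converging to $\bar D=D^N(\bar c)$. By nondegeneracy in the fixed subspace, they are not $N$-fold symmetric for large $k$.

\subsection{Strict $m$-fold symmetry of the bifurcated V-states}

For $D^{(k)}$ the function $\Phi_l$ is constant on the passive curve. On the active curve one has $\Phi_j\circ\gamma_{h_j}=\const+\tau_k\eta_*$, with a multiplier $\tau_k\to0$. Since $\partial_r(\Phi_j\circ X)>0$, implicit differentiation shows that the curves are of class $C^1$ and converge in $C^1$. Identity \eqref{torque} gives
$$
\tau_k\int_0^{2\pi N}\eta_*\,e^{\varepsilon\Ima\gamma_{h_j}}\Ima\gamma_{h_j}'\,ds=0 .
$$
The integral is positive, because $\gamma_{h_j}$ is $C^1$ close to $\gamma_*$. So $\tau_k=0$, and $D^{(k)}$ is a V-state with smooth boundary.

Since $\gamma_*$ is monotone, no front close to it is invariant under a translation of length in $[2\pi/3,\pi]$. Hence $\bar D$ is strictly $N$-fold. If $n$ does not divide $N$, the rotation group of order $n$ contains a rotation whose angle is at distance at least $2\pi/(3N)$ from $\frac{2\pi}N\Z$. So, for large $k$, the order of the rotation group of $D^{(k)}$ divides $pm$. It is a multiple of $m$, and it is not $pm$. As $p$ is prime, it equals $m$.

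It remains to obtain a curve. Parametrize each boundary component counterclockwise and proportionally to the time of the relative flow. Near $\bar D$ the equations become
$$
\kappa_jZ_j'=-i\Omega Z_j-\frac1{2\pi}\sum_l\sigma_l\int_0^{2\pi}\log|Z_j-Z_l(s')|\,Z_l'(s')\,ds',\qquad \kappa_j\ne0 .
$$
By uniqueness of trajectories, suitable parametrizations of $\partial D^{(k)}$ converge in $C^1$ to that of $\partial\bar D$. By Lemma \ref{analytic} the system is analytic and Fredholm. Its $m$-fold solutions with the prescribed areas thus form, locally, a finite-dimensional real analytic set. The $N$-fold solutions form an analytic subset, and $\bar D$ is in the closure of its complement. The curve selection lemma gives a curve in that complement issuing from $\bar D$. As above, it consists of strictly $m$-fold V-states near its starting point.

The estimates in Theorem B(i) hold near $\bar D$ by \eqref{regimes} and the definition of $\Pi_j$. This completes the proof of part (i).

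\section{The limiting angular velocities}

We now prove part (ii) of Theorem B.

\subsection{Necessary conditions}

Let strictly $m$-fold V-states converge to $A_b$, with angular velocities tending to $\Omega\notin\{0,\frac{1-b^2}2\}$. Then $a_1=\frac{1-b^2}2-\Omega$ and $a_2=\Omega$ do not vanish. The stream functions converge in $C^1$, so they are strictly monotone in $|z|$ near the two circles. Hence the boundary components are polar graphs.

After a dilation their areas are $\pi$ and $\pi\tilde b^2$, with $\tilde b\to b$. In polar charts on $\partial A_{\tilde b}$ they are given by functions of mean zero tending uniformly to $0$. By Lemma \ref{C1}, the linearization at $A_b$ of the equations $\PP(\sigma_j\Psi\circ\gamma_{h_j})=0$ is Fredholm of index zero. On the frequency $n\ge1$ it acts by the matrix
$$
\frac1{2n}\begin{pmatrix}2na_1-1&b^n\\ b^n&2na_2-1\end{pmatrix},
$$
whose determinant is $\Delta_n(\Omega,b)/(4n^2)$.

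In the $m$-fold class, the kernel therefore has the set of frequencies $J=\{n\in m\Z:\ n\ge1,\ \Delta_n(\Omega,b)=0\}$. By Lyapunov--Schmidt reduction, a small solution is determined by the parameters and by its projection on the kernel. It thus inherits the rotational symmetries of that projection. So $J$ is not empty and $\gcd J=m$.

By \cite[Theorem 1]{HHMV}, whose frequencies are ours minus one, at most one $n$ satisfies $\Delta_n(\Omega,b)=0$, with a single exception. If $\Omega=\frac{1-b^2}4$ and $b=b_n$, exactly the frequencies $2$ and $n$ do. Hence either $\Delta_m(\Omega,b)=0$, or else $m=1$, $\Omega=\frac{1-b^2}4$ and $b=b_n$ with $n$ odd.

\subsection{Sufficient conditions}

The values $0$ and $\frac{1-b^2}2$ belong to $\Sigma_m(b)$ by part (i). They are also the roots of $\Delta_1$.

Let $m\ge2$. The curves of \cite{HHMV} (for $m\ge3$, $b<b_m$) and of \cite{HM} (for $m=2$, $b\notin\{b_4,b_6,\dots\}$) have a nonzero component of frequency $m$. So they are strictly $m$-fold near the annulus. The set $\{(b,\Omega):\Omega\in\Sigma_m(b)\}$ is closed in $(0,1)\times\R$. Hence it contains all the real roots of $\Delta_m$.

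Finally, let $n\ge3$ be odd. We use the conformal formulation of \cite{HHMV,HM}, which is analytic \cite[Lemma 2.1]{WXZ}. The parameters are $b$ near $b_n$ and $d=\Omega-\frac{1-b^2}4$ near $0$. The kernel has two coordinates $t_2,t_n$, of frequencies $2$ and $n$, and the problem reduces to two equations $g_2=g_n=0$.

The symmetry $z\mapsto-z$ shows that $g_n=t_n\tilde g_n$. For $t_2=t_n=0$ the function $\tilde g_n$ is a nonvanishing multiple of
$$
\Delta_n=\Bigl(\frac{n(1-b^2)}2-1\Bigr)^2-b^{2n}-4n^2d^2,
$$
whose derivative in $b$ is negative at $b_n$. So $\tilde g_n=0$ can be solved as $b=b(d,t_2,t_n)$.

For $t_n=0$, the equation $g_2=0$ is the reduced $2$-fold equation. It is proved in \cite{HM} that, for each $b\notin\{b_4,b_6,\dots\}$, the function $g_2/t_2$ and its gradient vanish at $(d,t_2)=0$, and that its Hessian there is indefinite. This remains true after substituting $b=b(d,t_2,0)$.

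Thus $g_2$ takes opposite signs at the ends of certain segments in the half-plane $t_2>0$, arbitrarily close to the origin. These signs persist for small $t_n\ne0$. We obtain solutions with $t_2t_n\ne0$ converging to $A_{b_n}$. They are strictly $1$-fold because $\gcd(2,n)=1$. Theorem B is proved.

\section{V-states without an axis of symmetry}

To prove Theorem C we cut a small, nearly elliptical hole in a simply connected V-state. The limiting holes are the steady ellipses of Kirchhoff and of Moore and Saffman \cite{MS}. Bifurcation from such ellipses was studied numerically by Kamm \cite{K}, and rigorously in Kirchhoff's case in \cite{CCG,HM2}.

\subsection{Small holes}

For $0<|q|<1$ let $E^q$ be the ellipse bounded by $\zeta(s)=e^{is}+qe^{-is}$. Inside it, $\psi_{E^q}=\frac14(|\zeta|^2-q\Rea\zeta^2)+\const$. A function $\frac14(A_1|\zeta|^2-A_2\Rea\zeta^2)$ is constant on $\partial E^q$ if and only if the first identity below holds. In that case its coefficient $a$ in a chart of weight $1$ is given by the second:
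\begin{equation}\label{ell}
2qA_1=(1+q^2)A_2,\qquad a=\frac{A_1}2\,\frac{1-q^2}{1+q^2}.
\end{equation}
Since $|\zeta(s)-\zeta(s')|=|e^{is}-e^{is'}|\,|1-qe^{-i(s+s')}|$, we also have
\begin{equation}\label{ellspec}
S_\zeta\cos ks=\frac{1+q^k}{2k}\cos ks,\qquad S_\zeta\sin ks=\frac{1-q^k}{2k}\sin ks .
\end{equation}

Let $B\ni0$ be a smooth, simply connected, non-circular V-state, symmetric about the real axis, with boundary $\gamma$. Assume that its stream function $\Psi_B$ has no critical point on $\gamma$. The odd function $\eta_B=\partial_s|\gamma|^2$ lies in the kernel of the linearized operator $L_B$, by rotation invariance. We assume that it spans this kernel in the class of perturbations considered.

With $E=E^q$ and a small $\lambda\in\C$, we look for V-states with the angular velocity of $B$ and of the form
$$
D=B'\setminus\lambda\overline{E_{h_2}},\qquad B'=B_{|\lambda|^2h_1}.
$$
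Here $h_1,h_2\in C^1(\T)$ have mean zero and $h_1\perp\eta_B$. Put $H=|\lambda|^{-2}(\psi_{B'}-\psi_B)$. The equations are
\begin{align}
|\lambda|^{-2}\Psi_{B'}(z)-\frac1{2\pi}\int_{E_{h_2}}\log|z-\lambda\zeta|\,dA(\zeta)&=\const,&& z\in\partial B',\label{outer}\\
\psi_{E_{h_2}}(\zeta)-|\lambda|^{-2}\Psi_B(\lambda\zeta)-H(\lambda\zeta)&=\const,&&\zeta\in\partial E_{h_2}.\label{inner}
\end{align}
It is enough to solve \eqref{outer} up to a multiple of $\eta_B$, since \eqref{torque} and \eqref{inner} force that multiple to vanish.

By the remark after Lemma \ref{analytic}, equation \eqref{outer} extends smoothly to $\lambda=0$. There it reads $L_Bh_1=\frac{|E|}{2\pi}\PP\log|\gamma|$ modulo $\eta_B$, and it determines $h_1$. So \eqref{outer} defines $h_1$ as a smooth function of $(\lambda,h_2)$. The term $H(\lambda\zeta)$ is then smooth in $(\lambda,h_2)$ and constant for $\lambda=0$. Only \eqref{inner} remains to be solved.

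The following observation will identify the symmetries.
\begin{itemize}
\item[(S)] Let $h\perp\eta_B$ be small in $C^1$, and let $\vartheta$ be small. If $e^{i\vartheta}B_h$ is symmetric about the real axis, then $\vartheta=0$.
\end{itemize}
Indeed, the scalar product of $\eta_B$ with the coordinate function of $e^{i\vartheta}B_h$ is strictly monotone in $\vartheta$. It vanishes at $\vartheta=0$, and also whenever that coordinate function is even. The same observation holds for $E$, with $\sin2s$ in place of $\eta_B$.

\subsection{Central symmetry only}

Take $B=E^Q$. By \eqref{ell} it rotates with $\Omega=(1-Q^2)/4$, and its coefficient is $a=\Omega$. Take $\lambda>0$ and $\pi$-periodic functions $h_j$. Since $\Psi_B$ is quadratic in $B$, equation \eqref{inner} is smooth up to $\lambda=0$.

At $\lambda=0$, $h_2=0$ it reduces to \eqref{ell} with $A_1=2\Omega$ and $A_2=q-Q$. This says $qQ^2-(1+q^2)Q+q^3=0$. For $q\in(0,1)$ we take the root
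$$
Q=\frac{2q^3}{1+q^2+\sqrt{(1-q^2)(1+3q^2)}}\in(0,q^3].
$$
The linearized operator of the hole has on $\sin4s$ the eigenvalue
$$
\Lambda(q)=\Omega\,\frac{1-q^2}{1+q^2}-\frac{1-q^4}8=\frac{1-q^2}{8(1+q^2)}\Bigl(2(1-Q^2)-(1+q^2)^2\Bigr).
$$
It is positive at $q^2=\frac13$ and negative at $q^2=\frac12$. Being analytic, it changes sign at an isolated zero $q_*$ in between.

At $q_*$ the coefficient of the hole is $a=(1-q_*^4)/8\in(\frac3{32},\frac19)$. The eigenvalues \eqref{ellspec} on $\cos2s$, $\sin2s$ and $\cos4s$ exceed $\frac18$, and those with $k\ge6$ are smaller than $\frac3{32}$. So the kernel is spanned by $\sin4s$. For $B$ we have $0<Q^2<\frac18$, and \eqref{ellspec} shows that its $\pi$-periodic kernel is spanned by $\sin2s$, as required.

Lyapunov--Schmidt reduction leaves one equation $g(q,\lambda,\xi)=0$, where $\xi$ is the coefficient of $\sin4s$ in $h_2$. By reflection symmetry $g$ is odd in $\xi$. The continuous function $g/\xi$ equals $\Lambda(q)$ at $\lambda=\xi=0$. Hence there is a solution $q$ near $q_*$ for all small $\lambda>0$ and $\xi\ne0$.

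Any symmetry of the resulting V-state is close to a symmetry of $B$. So its only rotations are $\pm1$. If it had an axis, it would have one close to the real axis. By (S) this would be the real axis itself, which is impossible since $\xi\ne0$. This proves the second statement of Theorem C.

\subsection{A nondegenerate outer V-state}

\begin{lemma}\label{nondeg}
There is $\delta_0>0$ with the following property. Let $h$ and $a$ be even continuous functions with $\|h\|_\infty+\|a-\frac12\|_\infty<\delta_0$, and let $\gamma(s)=s+ih(s)$. If $a-S_\gamma$ has a nonzero odd function $\eta$ in its kernel, then $a-S_{\gamma,\alpha}$ is injective for all $0<\alpha<1$.
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\alpha\le\frac12$. Suppose there is a sequence of counterexamples, with $h\to0$, $a\to\frac12$ and $(a-S_{\gamma,\alpha})f=0$, where $\|f\|_2=\|\eta\|_2=1$. In the flat case the eigenvalues are $\frac12-\frac1{2|n+\alpha|}$, so $\alpha\to0$. The operators $M=a-S_\gamma$ tend in norm to $\frac12-S_0$. Along a subsequence, $\eta$ tends to a nonzero multiple of $\sin s$.

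Uniformly for $|y|\le1$ one has
$$
G_\alpha=\frac1{4\pi\alpha}+G+\frac{\alpha y^2}{8\pi}+\alpha R+O(\alpha^2),\qquad
R=-\frac i{2\pi}\sum_{n\ge1}e^{-n|y|}\Bigl(\frac1{n^2}+\frac{|y|}n\Bigr)\sin nx .
$$
Let $Y$ and $R$ denote the operators on the curve with kernels $y^2/(8\pi)$ and $R$. The operator $Y$ annihilates odd functions and has even range. The operator $R$ exchanges parity. In the flat limit, $R\cos=-\frac i2\sin$ and $R\sin=\frac i2\cos$. The odd and even parts of $f$ satisfy
$$
Mf^o=\alpha Rf^e+O(\alpha^2),\qquad
Mf^e=\frac1{4\pi\alpha}\int f^e+\alpha Yf^e+\alpha Rf^o+O(\alpha^2).
$$

Pairing the first equation with $\eta$ gives $\langle f^e,R^*\eta\rangle=O(\alpha)$, where $R^*\eta$ tends to a nonzero multiple of $\cos s$. The second equation gives $\int f^e=O(\alpha)$ and $\PP Mf^e=O(\alpha)$. The map $u\mapsto(\PP(\frac12-S_0)u,\int u,\langle u,\cos\rangle)$ is bounded below on even functions. Therefore $f^e=O(\alpha)$.

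By the first equation, $f^o$ then tends to a nonzero multiple of $\sin s$ along a subsequence. Now pair the second equation with $\cos s$. The left hand side is $\langle f^e,M\cos\rangle=o(\alpha)$. The right hand side is $\alpha\langle Rf^o,\cos\rangle+O(\alpha^2)$, which is not $o(\alpha)$. This is a contradiction.
\end{proof}

Apply Proposition \ref{transplant}, without a hole, to a sufficiently small wave $y=h(x)$ with $\beta=0$, and to a small interval $I\subset(0,\frac35)$. For large $N$ and $c\in I$ we obtain strictly $N$-fold simply connected V-states $B$ with $\Omega=\frac12-\frac cN$.

Use the graph chart. By \eqref{Halpha} and Lemma \ref{nondeg}, with $\eta$ the rotation mode, $L_B$ has no kernel in the sectors $\alpha\ne0$. By Proposition \ref{transplant}, its kernel in the sector $\alpha=0$ has dimension one. So $\ker L_B=\R\eta_B$ among \emph{all} functions of mean zero.

Near the origin,
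$$
\Psi_B=\frac{1-2\Omega}4|z|^2+\Rea\bigl(z^Ng(z^N)\bigr)+\const,
$$
with $g$ holomorphic and $g_0=g(0)$ real. The Fourier expansion of $G$ shows that $g_0$ is a nonzero multiple of a number close to $\int_0^{2\pi}(1-e^{-h})\cos x\,dx$. This integral is positive because the wave is monotone. Hence $g_0\ne0$.

The numbers $\ell_n=n(1-b_n^2)/2\in(1,2)$ satisfy $\ell_n=1+(1-2\ell_n/n)^{n/2}$. So they tend to the root of $\ell=1+e^{-\ell}$, which exceeds $\frac65$. For every large $N$ there is therefore an odd $n$ such that
$$
N\,\frac{1-b_n^2}4=\frac{N\ell_n}{2n}
$$
lies in the interior of $I$. Since $I\subset(0,\frac35)$, we have $n>N$. We fix such a pair, with $N$ \emph{odd}.

\subsection{No symmetry at all}

Let $q=-r$, with $r$ near $b_n$. Take for $B$ the V-state just constructed with $c=N(1-r^2)/4$, so that $\Omega=(1+r^2)/4$. Up to a constant, the left hand side of \eqref{inner} is
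\begin{equation}\label{inner2}
\psi_{E_{h_2}}-\frac{1-2\Omega}4|\zeta|^2-\Rea\bigl(w\,\zeta^Ng(\lambda^N\zeta^N)\bigr)-H(\lambda\zeta),\qquad w=\frac{\lambda^N}{|\lambda|^2}.
\end{equation}
For the moment we regard $w$ as an independent complex parameter. Then \eqref{inner2} is smooth in $(\lambda,w,h_2)$. By \eqref{ell} it is constant on $\partial E$ when $\lambda=w=0$ and $h_2=0$.

The eigenvalues of its linearization $L_E$ at that point are
$$
\Lambda_k^\pm=\frac{1-r^2}4-\frac{1\pm r^k}{2k}.
$$
For odd $k$, $\Lambda_k^+$ belongs to $\sin ks$ and $\Lambda_k^-$ to $\cos ks$. For even $k$ it is the other way round. We have $\Lambda_1^\pm=-(1\pm r)^2/4$, $\Lambda_2^+<0$ and $\Lambda_2^-=0$. For $k\ge3$, $\Lambda_k^-$ is positive and $\Lambda_k^+$ has the sign of $b_k-r$. At $r=b_n$ the kernel is thus spanned by $\sin2s$ and $\sin ns$.

Impose $h_2\perp\sin2s$, and let $\xi$ be the coefficient of $\sin ns$ in $h_2$. By the implicit function theorem there is a unique small $h_2$ for which \eqref{inner2} takes on $\partial E_{h_2}$ the form
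$$
\const+T\sin2s+P\sin ns .
$$
Here $T$ and $P$ are functions of $(r,\lambda,w,\xi)$, and we must solve $T=P=0$.

Fix $r_-<b_n<r_+$ close to $b_n$, with $r_->b_N$. For $r=r_\pm$ we have $\partial_\xi P=\Lambda_n^+\ne0$ at the origin. So we can solve $P=0$ for $\xi$, and $T$ becomes a smooth function $\tilde T(\lambda,w)$. By uniqueness it has three symmetries:
$$
\tilde T(e^{2\pi i/N}\lambda,w)=\tilde T(\lambda,w),\qquad \tilde T(-\lambda,-w)=\tilde T(\lambda,w),\qquad \tilde T(\bar\lambda,\bar w)=-\tilde T(\lambda,w).
$$
They come from rotating $B'$, from replacing $E_{h_2}$ by $-E_{h_2}$, and from conjugation.

A monomial $\lambda^k\bar\lambda^{k'}w^l\bar w^{l'}$ can therefore appear in the Taylor expansion of $\tilde T$ only if $k-k'=jN$ with $|j|+l+l'$ even and positive. Put $\lambda=\delta e^{i\vartheta}$ and $w=\delta^{N-2}e^{iN\vartheta}$. The monomial then has order at least $|j|N+(l+l')(N-2)$ in $\delta$. The lowest order term is a multiple $C\Ima w^2$, and so
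\begin{equation}\label{Ttilde}
\tilde T=C\,\delta^{2N-4}\sin2N\vartheta+O(\delta^{2N-2}).
\end{equation}
This expansion may be differentiated in $\vartheta$.

To compute $C$, take $\lambda=0$ and $w$ free. Apply \eqref{torque} to $E_{h_2}$ and use Stokes's theorem. This gives
$$
(2\pi q+O(|w|))\,\tilde T=Ng_0\Ima\Bigl(w\int_{E_{h_2}}\zeta^N dA\Bigr).
$$
Since $N$ is odd, $\int_E\zeta^NdA=0$. The last integral is therefore $\int\zeta(s)^Nh_2\,ds+O(|w|^2)$, where $L_Eh_2=g_0\Rea(w\zeta^N)+O(|w|^2)$. On $\partial E$,
$$
\zeta^N=\sum_{\substack{1\le k\le N\\ k\text{ odd}}}B_k\bigl((1-r^k)\cos ks+i(1+r^k)\sin ks\bigr),\qquad B_k=\binom N{\frac{N-k}2}q^{\frac{N-k}2}.
$$
It follows that
$$
C=\frac{Ng_0^2}{4q}\sum_{\substack{1\le k\le N\\ k\text{ odd}}}B_k^2\Bigl(\frac{(1-r^k)^2}{\Lambda_k^-}-\frac{(1+r^k)^2}{\Lambda_k^+}\Bigr).
$$
The term $k=1$ vanishes. All the others are positive, because $r>b_N$. Hence $C<0$ at both $r_-$ and $r_+$.

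Now fix a small $\delta>0$, and regard $(T,P)$ as a map of $(\vartheta,\xi)$ depending on $r\in[r_-,r_+]$. It vanishes at $(0,0)$ by reflection symmetry. For $r=r_\pm$ its Jacobian at $(0,0)$ is $\partial_\xi P\cdot\partial_\vartheta\tilde T$. By \eqref{Ttilde} this has the sign of $C\Lambda_n^+$, so the signs at $r_-$ and $r_+$ are opposite. By homotopy invariance of the Brouwer degree, every small circle around $(0,0)$ contains a zero of $(T,P)$ for some $r\in(r_-,r_+)$. We obtain V-states with $(\vartheta,\xi)\ne(0,0)$.

Any symmetry of such a V-state is close to a common symmetry of $B$ and $E$. Since $N$ is odd, the only common symmetries are the identity and conjugation. So the rotation group is trivial, and an axis would have to be close to the real axis. By (S) for $B$, it would be the real axis. By (S) for $E$, we would have $\vartheta=0$. Then $h_2$ would be even and $\xi=0$, a contradiction. Theorem C is proved.

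\section{Conclusion}

Condition \eqref{old} decides whether an annulus has two neutral modes of frequency $m\ge3$. It does not restrict the rotational symmetry of the V-states near that annulus. Every order $m\ge1$ occurs near every annulus, at both angular velocities $0$ and $(1-b^2)/2$, and Theorem B lists all the other limiting velocities.

The natural complete statement would be that every finite group of planar isometries is the exact symmetry group of doubly connected V-states arbitrarily close to any annulus. We have not proved this. Theorem B fixes the group of rotations, but does not tell whether reflections are present. Theorem C excludes reflections for $m=1$ and $m=2$, but only with a small hole. We leave open the existence of doubly connected V-states without an axis of symmetry near a given annulus, and their existence anywhere for $m\ge3$.

\end{document}
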